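\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mdframed,color}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Aff}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

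\title{Unlabeled Global Rigidity using Inexact Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points are placed in $\RR^d$, $d\ge2$, and that the distances between some pairs of them are reported as a list of numbers, with no indication of which pair produced which number. If the measured pairs form a generically globally rigid graph, the exact list is known to determine a generic configuration. In this paper we ask how many digits of the list are needed. We show that polynomially many are enough, for every such graph. For random points, with probability $0.99$, every framework on at most $n$ points that reproduces the list to $O(n^2)$ bits has the correct graph and is close to the correct configuration. This appears to be new even when the labels are given, and it extends to small random perturbations of arbitrary points. For vertex-redundantly rigid graphs $O(n\log n)$ bits suffice, and this order cannot be improved.
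\end{abstract}

\section{Introduction}

Consider an instrument that measures distances within an unknown configuration $\p$ of $n$ points. The points might be atoms in a nanoparticle, or small scatterers timed by their echoes. The instrument sees only some of the pairs. It reports each distance as a bare number, without the pair that produced it, and it reports only finitely many digits. We want to know when such a report pins down $\p$.

With unlimited digits, and $\p$ generic, the answer is known. Boutin and Kemper~\cite{BK} proved uniqueness when all pairs are measured. Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ} proved it for graphs that allow for trilateration, which justifies the algorithm of~\cite{Dux}, and they extended this to lengths of paths and loops. Gortler, Theran and Thurston~\cite{GTT} proved it for every generically globally rigid graph (see also~\cite{GGJ}). These are exactly the graphs for which labeled lengths suffice~\cite{Con,GHT}.

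None of these theorems applies to a list that has been rounded, and~\cite{GGTZ} leaves noise as a matter for future work. On the line, Connelly, Gortler and Theran~\cite{CGT} showed that $O(m^2)$ bits of each of $m$ lengths suffice, and gave an efficient algorithm. As they explain, their method rests on linear relations among the lengths, which have no direct analogue when $d\ge2$. In higher dimensions there are quantitative stability theorems for labeled data on special graphs, such as lateration graphs~\cite{AV} and random geometric graphs~\cite{JM}, and there are local ones~\cite{HTG}. For general globally rigid graphs in the plane, Anderson, Shames, Mao and Fidan~\cite{ASMF} showed that sufficiently small errors in labeled data are harmless, without bounding the threshold in terms of $n$.

The difficulty is one of degree. A globally rigid graph can have just one edge more than it needs for rigidity. The other edges may then have exponentially many realizations and labelings, and the last length must reject every wrong one. The discrepancy that it sees is an algebraic function of exponential degree, so general separation bounds ask for exponentially many bits.

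Our first observation is that, at a random $\p$, a single approximate solution always extends to a whole family of approximate solutions, one for each configuration near $\p$. The exponential degree enters only through the radius of this neighborhood, and so it costs only polynomially many bits. Our second observation is that two derivatives of such a family are enough to identify the graph and the configuration. This step involves only polynomials of small degree.

Putting these together, we prove that every generically globally rigid graph determines a random configuration from $O(n^2)$ bits of each unlabeled length. For a large class of graphs we obtain $O(n\log n)$ bits, together with a matching lower bound. Like those of~\cite{GHT,GTT}, our theorems concern edge lengths and are about uniqueness; they do not give a fast algorithm.

\section{Idea Overview}

\subsection{Exact lengths}
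Let $m_G(\p)$ be the vector of squared edge lengths of a graph $G$. If $\p$ is generic and $m_G(\p)=m_H(\q)$, then every nearby configuration also has its lengths reproduced by $H$. Indeed, the measurement varieties of $G$ and $H$ must coincide. Both~\cite{GGTZ} and~\cite{GTT} start from this principle and then study the varieties globally.

\subsection{Extending an inexact fit}
We need a version of the principle for $m_G(\p)\approx m_H(\q)$. Choose a minimally rigid subgraph of $G$, and let $\q=\phi(\x)$ follow a moving configuration $\x$ so that the lengths of this subgraph are matched exactly. The other edges leave a discrepancy $m_G(\x)-m_H(\phi(\x))$.

We have no useful lower bound on the \emph{values} of a polynomial of exponential degree. But its \emph{zeros} are sparse: a random point has a complex neighborhood, of singly exponential radius, that contains none of them. We apply this to a polynomial that vanishes wherever $\phi$ branches or escapes to infinity, and also wherever the discrepancy takes one of two small prescribed values. A holomorphic function that omits two values is controlled by its value at one point. So the discrepancy is small on a whole neighborhood, and its first two derivatives are small as well.

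\subsection{Recovering the graph}
The neighborhood is tiny, so the global arguments of the exact theory are not available. The first derivative tells us that the equilibrium stresses of $(G,\p)$ are nearly stresses of $(H,\q)$. The second tells us that affine deformations of $\q$ correspond to nearly affine deformations of $\p$. It follows that the products of the coordinates of an edge vector of $\q$ are quadratic forms in the corresponding edge vector of $\p$. This forces corresponding edge vectors to agree up to sign and one common isometry. Summing around cycles then identifies $H$.

The link between stresses and affine deformations comes from~\cite{Con,GHT}. Its use for removing labels, and the final appeal to a theorem of Whitney, come from~\cite{GTT}. Signed sums around cycles are used as in~\cite{CGT}.

\section{Definitions and Main Results}

\begin{definition}
Throughout, $d\ge2$, $n\ge d+2$ and $r:=dn-\binom{d+1}2$. Constants in $O(\cdot)$ depend only on $d$. We write $|\cdot|$ for the Euclidean or operator norm, and $|\cdot|_\infty$ for the maximum norm.

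A \defn{configuration} $\p=(\p_1,\dots,\p_n)$ is a sequence of points in $\RR^d$, and $\p^j\in\RR^n$ is the vector of their $j$th coordinates. It is \defn{generic} if its coordinates are algebraically independent over $\QQ$.
\end{definition}

\begin{definition}
An \defn{ordered graph} $G$ is a sequence of $m$ distinct edges on the vertices $\{1,\dots,n\}$. Isolated vertices are allowed, so graphs on fewer vertices are included. We orient each edge $e=ij$ arbitrarily and set $\p_e:=\p_i-\p_j$. The vector of edge lengths is $l_G(\p):=(|\p_e|)_e\in\RR^m$. For real or complex configurations put
\[
b_G(\x,\w):=(\x_e\cdot\w_e)_e,\qquad m_G(\x):=b_G(\x,\x),\qquad R_G(\x):=b_G(\x,\cdot),
\]
with no conjugation in the dot product. The matrix $R_G(\x)$ is the \defn{rigidity matrix}. We write $s(G,\p)$ for the least non-zero singular value of $R_G(\p)$.
\end{definition}

\begin{definition}
The graph $G$ is \defn{generically globally rigid} if, for generic $\p$, every $\q$ with $l_G(\q)=l_G(\p)$ is congruent to $\p$. It is \defn{generically rigid} if this holds for every such $\q$ near $\p$. It is \defn{vertex-redundantly rigid} if $G-v$ is generically rigid for every vertex $v$.
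\end{definition}

We replace genericity by randomness.

\begin{definition}
Let $0<\sigma\le1$. A configuration is \defn{$\sigma$-random} if its $dn$ coordinates are independent, and each is uniform on some interval of length $\sigma$ inside $[0,1]$.
\end{definition}

The case $\sigma=1$ gives uniform points in the unit cube. A small $\sigma$ models a slight perturbation of an arbitrary configuration, for example a highly symmetric one. A $\sigma$-random configuration is generic with probability one.

\begin{definition}
An \defn{$\eps$-fit} to $(G,\p)$ is a pair $(H,\q)$, with $H$ any ordered graph with $m$ edges and $\q$ any configuration, such that $|l_H(\q)-l_G(\p)|_\infty\le\eps$.

We say that $(G,\p)$ is \defn{determined at accuracy $\eps_0$} if every $\eps$-fit with $0\le\eps\le\eps_0$ has a vertex relabeling under which $H=G$ and, up to congruence,
\[
|\q-\p|\le \frac{3\sqrt{dm}}{s(G,\p)}\,\eps .
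\]
\end{definition}

Since $H$ and its ordering are arbitrary, a fit makes no use of labels. The error bound is the one that linearization at $\p$ would predict if the labels were known. Lemma~\ref{lem:cond} shows that $1/s(G,\p)\le(n/\sigma\eta)^{O(n)}$ with probability at least $1-\eta$.

\subsection{Results}

Our main result is the following.

\begin{mdframed}
\begin{theorem}\label{thm:main}
For each $d\ge2$ there is a constant $c$ with the following property. Let $G$ be generically globally rigid in $\RR^d$, with $n\ge d+2$ vertices. Let $\p$ be $\sigma$-random, and let $0<\eta\le1/2$. Then, with probability at least $1-\eta$, the framework $(G,\p)$ is determined at accuracy
\[
(\sigma\eta)^{cn^2}.
\]
\end{theorem}
\end{mdframed}

So $O(n^2\log(1/\sigma\eta))$ bits suffice. The labeled problem is the case where $H$ is $G$ with the same ordering; a relabeling that fixes every edge of $G$ is the identity. The hypothesis on $G$ cannot be weakened, since for any other graph even exact labeled lengths fail~\cite{GHT}.

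Vertex-redundantly rigid graphs are generically globally rigid~\cite{Tan}. They include all $(d(d+1)+1)$-connected graphs~\cite{Vil}. For these graphs we can do better.

\begin{mdframed}
\begin{theorem}\label{thm:vr}
If, in Theorem~\ref{thm:main}, the graph $G$ is vertex-redundantly rigid, then the accuracy can be taken to be $(\sigma\eta/n)^{cn}$.
\end{theorem}
\end{mdframed}

In the other direction, every graph with a bounded number of spare edges needs $\Omega(n\log n)$ bits.

\begin{mdframed}
\begin{theorem}\label{thm:lower}
Let $G$ be generically rigid with $m=r+k$ edges, $k\ge1$. Let $\p$ be $1$-random and let $\eps=n^{-m/(8k)}$. With probability at least $1-6\sqrt{d+1}\,n^{-1/24}$, there is an $\eps$-fit $(H,\q)$ to $(G,\p)$ such that no vertex relabeling gives $H=G$.
\end{theorem}
\end{mdframed}

The last two theorems match. Join each vertex of a long cycle to the next $d$ vertices. This graph has $k=\binom{d+1}2$. Deleting a vertex leaves a graph spanned by the $d$th power of a path, which is generically rigid. So, for $\sigma=1$ and fixed $\eta$, it needs $\Theta(n\log n)$ bits. It contains no $K_{d+2}$, so it does not allow for trilateration.

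\begin{remark}
No accuracy works for all generic $\p$. Suppose that a vertex has exactly $d+1$ neighbors and that they lie very close to a hyperplane. Reflecting the vertex in that hyperplane changes the lengths by arbitrarily little.
\end{remark}

\section{Stresses}\label{sec:stress}

From here until Section~\ref{sec:lower}, $G$ is generically globally rigid, $\p$ is $\sigma$-random and $0<\eta\le1/2$. General facts about polynomials are collected in Appendix~\ref{sec:poly}.

\begin{definition}
A \defn{stress} of $(G,\p)$ is a vector $\omega\in\RR^m$ orthogonal to the image of $R_G(\p)$. Its \defn{stress matrix} is the symmetric $n\times n$ matrix $\Omega_\omega$ with $y^t\Omega_\omega z=\sum_{e=ij}\omega_e(y_i-y_j)(z_i-z_j)$. Let $\Aff(\p)\subseteq\RR^n$ be the span of $\p^1,\dots,\p^d$ and the all-ones vector.
\end{definition}

We use the following known results.

\begin{theorem}\label{thm:known}
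Let $\p$ be generic.
\begin{enumerate}[(a)]
\item $G$ is $(d+1)$-connected~\cite{Hen}.
\item $R_G(\p)$ has rank $r$, and its kernel consists of the infinitesimal congruences. This holds for every generically rigid graph with $n\ge d+1$ vertices. No rigidity matrix on $n$ points has larger rank~\cite{AR}.
\item The common kernel of all stress matrices of $(G,\p)$ is $\Aff(\p)$~\cite{GHT}.
\item Every $0$-fit $(H,\q)$ has a vertex relabeling under which $H=G$ and $\q$ is congruent to $\p$~\cite{GTT}.
\end{enumerate}
\end{theorem}

Part (d) will be needed only for $n\le\binom{d+3}4$. Using (b), fix a set $I$ of $r$ positions such that the corresponding subgraph $G_I$ has a rigidity matrix of generic rank $r$. The following quantity measures how well (c) holds.

\begin{definition}
Let $\kappa(G,\p)$ be the least $\kappa$ such that, for all $y\in\RR^n$,
\[
\dist(y,\Aff(\p))\le\kappa\,\max\{|\Omega_\omega y| : \omega\text{ a unit stress of }(G,\p)\}.
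\]
\end{definition}

\begin{lemma}\label{lem:kappa}
With probability at least $1-\eta/2$, we have $\kappa(G,\p)\le(\sigma\eta)^{-O(n^2)}$.
\end{lemma}
\begin{proof}
Choose $r$ columns of $R_G(\x)$ whose minor on the rows $I$ is a non-zero polynomial. For each edge $e$ outside $I$, take the submatrix on these columns and the rows $I\cup\{e\}$. Let $\omega^e(\x)$ be the vector of its signed maximal minors, extended by zero. At a generic point the chosen columns span the image of $R_G$, so the $\omega^e$ form a basis of the stresses. Their entries are integer polynomials of degree $r$. On the unit cube each row of $R_G$ has norm at most $\sqrt{2d}$, so Hadamard's inequality bounds these entries by $2^{O(n)}$.

Stack the matrices $\Omega_{\omega^e(\x)}$ into one matrix $A(\x)$. By Theorem~\ref{thm:known}(c), $A(\p)$ has kernel $\Aff(\p)$ and rank $n-d-1$. By Lemma~\ref{lem:cond}, with probability at least $1-\eta/2$ its least non-zero singular value is at least $(\sigma\eta)^{O(n^2)}$. Since $|A(\p)y|\le2^{O(n)}\max_\omega|\Omega_\omega y|$, the lemma follows.
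\end{proof}

For vertex-redundantly rigid graphs we can use a matrix with entries of bounded degree. It expresses that $y$ is affine on each neighborhood, an idea from~\cite{GGLT}.

\begin{lemma}\label{lem:kappa2}
If $G$ is vertex-redundantly rigid, then with probability at least $1-\eta/2$ we have $\kappa(G,\p)\le(n/\sigma\eta)^{O(n)}$.
\end{lemma}
\begin{proof}
For a vertex $v$ and a set $S$ of $d+1$ of its neighbors, let $(\lambda_j)_{j\in S}$ be the signed $d\times d$ minors that give the relation $\sum_{j\in S}\lambda_j(\p_v-\p_j)=0$. Let $A(\p)$ be the matrix with one row
\[
y\mapsto\textstyle\sum_{j\in S}\lambda_j(y_v-y_j)
\]
for each pair $(v,S)$. It has at most $n^{d+2}$ rows, and its entries are integer polynomials of degree $d$.

Its kernel contains $\Aff(\p)$. Conversely, let $A(\p)y=0$. As $\p$ is generic, for each $v$ there is a linear form $\ell_v$ with $y_v-y_j=\ell_v(\p_v-\p_j)$ for all neighbors $j$. For any stress, $(\Omega_\omega y)_v=\ell_v(\sum_j\omega_{vj}(\p_v-\p_j))=0$. So the kernel is $\Aff(\p)$, by Theorem~\ref{thm:known}(c).

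Apply Lemma~\ref{lem:cond} to $A$ and to the $n$ matrices $R_{G-v}$. With probability at least $1-\eta/2$, all of their non-zero singular values are at least $(\sigma\eta/n)^{O(n)}$.

Now view $\lambda$ as a vector on the edges at $v$. The load $R_G(\p)^t\lambda$ vanishes at $v$ and is orthogonal to the infinitesimal congruences. Since $G-v$ is generically rigid, this load equals $R_G(\p)^t\mu$ for some $\mu$ supported on $G-v$, with $|\mu|\le(n/\sigma\eta)^{O(n)}$. Then $\omega=\lambda-\mu$ is a stress, and $(\Omega_\omega y)_v$ is the $(v,S)$ entry of $A(\p)y$. Hence $|A(\p)y|\le(n/\sigma\eta)^{O(n)}\max_\omega|\Omega_\omega y|$, with the maximum over unit stresses, and the lemma follows.
\end{proof}

Both upper bounds will come from these lemmas and the next statement, whose proof takes up the following two sections.

\begin{proposition}\label{prop:main}
There is a constant $c=c(d)$ such that, for every $\Lambda\ge(n/\sigma\eta)^n$, the following holds with probability at least $1-\eta/2$: if $\kappa(G,\p)\le\Lambda$, then $(G,\p)$ is determined at accuracy $\Lambda^{-c}$.
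\end{proposition}

\section{Extending a Fit}\label{sec:extend}

\subsection{The exceptional hypersurface}

Let $\Pi$ be the space of complex configurations $\w$ such that $\w_i^j=0$ whenever $i\le j\le d$. It has dimension $r$. Every real configuration is congruent to one in $\Pi$, and $\Pi$ is preserved by upper triangular linear maps of $\CC^d$. For an ordered graph $H$ with $m$ edges, $H_I$ denotes its edges in the positions $I$. A \defn{polydisc} is an open ball for $|\cdot|_\infty$ in $\CC^{dn}$.

\begin{lemma}\label{lem:delta}
Given $L,\tau>0$, there is a non-zero polynomial $\Delta$ on $\CC^{dn}$, of degree at most $n^{O(n)}$, with the following property. Suppose that $\Delta$ has no zero in a polydisc $U$ with real center $\x_0$. Suppose that $H$ is an ordered graph with $m$ edges, that $\q\in\Pi$ is real, and that $m_{H_I}(\q)=m_{G_I}(\x_0)$.

Then there is a holomorphic map $\phi:U\to\Pi$, real at real points, such that $\phi(\x_0)=\q$ and $m_{H_I}\circ\phi=m_{G_I}$. Moreover, no coordinate of $\phi$ takes the value $2L$ or $3L$, and no coordinate of $m_G-m_H\circ\phi$ takes the value $2\tau$ or $3\tau$.
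\end{lemma}
\begin{proof}
Write $f:=m_{G_I}$. It has dense image in $\CC^r$, by the choice of $I$. There are at most $n^{2r}$ possibilities for $H_I$. Fix one, and let $g:\Pi\to\CC^r$ be the restriction of $m_{H_I}$.

We first find a non-zero polynomial $P$ on $\CC^r$, of degree at most $2r2^r$, such that $g$ is a finite (possibly empty) covering over $\{P\ne0\}$. The critical values of $g$ are the projection of $\{(y,\w):y=g(\w),\ \det Dg(\w)=0\}$. They are not dense, by Sard's theorem, so by Theorem~\ref{thm:classical}(a) they lie in a hypersurface of degree at most $r2^r$. If $g$ does not have dense image, all of its values are critical and we are done.

Otherwise let $z$ be one of $r$ coordinates on $\Pi$, and project the graph of $g$ to $(y,z)\in\CC^{r+1}$. This gives a non-trivial relation between $g(\w)$ and $z$, of degree at most $2^r$. It must involve $z$. Locally, where its leading coefficient in $z$ does not vanish, $z$ is bounded on the fibers of $g$. Let $P$ be the product of these $r$ leading coefficients and the equation for the critical values. Over $\{P\ne0\}$ the map $g$ is proper and locally biholomorphic, so it is a finite covering. (Compare~\cite{Jel}.)

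Next let $\chi(\x,\w)$ be a homogeneous polynomial of degree $j\in\{1,2\}$, and let $a\ne0$. We claim that
\[
Y_{\chi,a}:=\{\x:\ g(\w)=f(\x)\text{ and }\chi(\x,\w)=a\text{ for some }\w\in\Pi\}
\]
is not Zariski dense. If it were, then, being constructible, it would contain a non-empty Zariski open set. Take $\x$ in that set with $P(f(\x))\ne0$. Then $t\x\in Y_{\chi,a}$ for all but finitely many $t\in\CC$. But the fiber $F=g^{-1}(f(\x))$ is finite, and for $t\ne0$ the fiber over $f(t\x)$ is $tF$. So $t^j\chi(\x,\w)=a$ for some $\w\in F$, which holds for only finitely many $t$. This proves the claim. By Theorem~\ref{thm:classical}(a), $Y_{\chi,a}$ lies in a hypersurface of degree at most $2^{r+1}$.

We use this with $\chi$ a coordinate of $\w$ and $a\in\{2L,3L\}$. We also use it with $\chi=\x_e\cdot\x_e-\w_h\cdot\w_h$ and $a\in\{2\tau,3\tau\}$, for every edge $e$ of $G$ and every vertex pair $h$. Let $\Delta$ be the product, over all possibilities for $H_I$, of $P\circ f$ and the equations of these hypersurfaces. It is non-zero and has degree at most $n^{O(n)}$.

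Now $f$ maps the simply connected set $U$ into $\{P\ne0\}$. So it has a unique lift $\phi$ through $g$ with $\phi(\x_0)=\q$, and this lift is holomorphic. The map $\x\mapsto\overline{\phi(\bar\x)}$ is also such a lift, so $\phi$ is real at real points. The stated values are omitted because $U$ misses each $Y_{\chi,a}$.
\end{proof}

\subsection{The good event}

Fix $\Lambda$ as in Proposition~\ref{prop:main}, and put $\eps_0:=\Lambda^{-c}$. The constant $c$ is chosen last.

\begin{definition}
A number, vector, or linear or bilinear map is \defn{moderate} if its norm is at most $\Lambda^a$. It is \defn{negligible} if its norm is at most $\Lambda^a\eps_0^{1/a}$. Here $a\ge1$ may change from one estimate to the next, but it depends only on $d$, and not on $c$. We write $x\approx y$ if $x-y$ is negligible.
\end{definition}

Quantities of size $(n/\sigma\eta)^{O(n)}$ are moderate. A negligible quantity stays negligible when it is multiplied by a moderate one or raised to a fixed positive power. The number of steps in the proof does not depend on $n$. So, by taking $c$ large, we can make every negligible quantity below smaller than the reciprocal of every moderate one.

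Let $\Delta$ be given by Lemma~\ref{lem:delta} with $L:=2dn$ and $\tau:=\sqrt{\eps_0}$.

\begin{lemma}\label{lem:good}
With probability at least $1-\eta/2$, the configuration $\p$ is generic and the following hold.
\begin{enumerate}[(i)]
\item $R_{G_I}(\p)$ has a moderate right inverse $Z$. In particular $1/s(G,\p)$ is moderate.
\item $\Delta$ has no zero in the polydisc of radius $\rho$ about $\p$, where $1/\rho$ is moderate.
\item For every non-zero $a\in\ZZ^n$ with $|a|_\infty\le n$, the number $1/|\sum_ia_i\p_i|$ is moderate.
\item If $n>\binom{d+3}4$, then a quadratic or quartic form on $\RR^d$ that is negligible at every edge vector $\p_e$ has negligible coefficients.
\item If $n\le\binom{d+3}4$, then the conclusion of Theorem~\ref{thm:known}(d) holds at every real configuration $\p'\approx\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We allow each item to fail with probability $\eta/10$. Item (i) follows from Lemma~\ref{lem:cond}, and (ii) from Lemma~\ref{lem:free}. For (iii), apply Lemma~\ref{lem:small} to the first coordinate of each of the at most $(2n+1)^n$ sums.

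For (iv), consider the matrix that evaluates the monomials of degree $2$, or of degree $4$, at the edge vectors. It has at most $\binom{d+3}4$ columns. The $n-1$ edge vectors of a spanning tree can be chosen freely, so it generically has full column rank. Now apply Lemma~\ref{lem:cond}.

In (v) there are only finitely many graphs $G$. For each, the set of configurations at which the conclusion fails is semi-algebraic and defined over $\QQ$, and it has no generic point. So it lies in the zero set of a non-zero integer polynomial $P$, of degree and height $O(1)$. By Lemma~\ref{lem:small} we may assume that $1/|P(\p)|$ is moderate, and then $P(\p')\ne0$ for $\p'\approx\p$.
\end{proof}

From now on, assume that $\p$ has these properties, and let $(H,\q)$ be an $\eps_0$-fit. Translate each connected component of $(H,\q)$ so that one of its vertices is at the origin, using vertex $1$ in its own component. Then apply an orthogonal map to bring $\q$ into $\Pi$. The lengths have not changed, and now $|\q|_\infty\le L$. If $H$ is connected, as we will show, this normalization is a congruence.

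\subsection{The family of fits}

\begin{proposition}\label{prop:extend}
There is a real analytic map $\phi$, from a neighborhood of $\p$ to the real points of $\Pi$, such that:
\begin{enumerate}[(a)]
\item $\phi(\p)\approx\q$, and the first two derivatives of $\phi$ at $\p$ are moderate;
\item $m_{H_I}\circ\phi=m_{G_I}$;
\item $m_G-m_H\circ\phi$ and its first two derivatives are negligible at $\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first move $\p$ so as to match the lengths in $I$ exactly. Let $\xi:=m_{H_I}(\q)-m_{G_I}(\p)$, so that $|\xi|=O(n\eps_0)$. We have $|b_G(\bu,\bv)|\le n|\bu||\bv|$, and $n|Z|^2|\xi|$ is negligible. Hence
\[
\bu\mapsto\tfrac12Z\bigl(\xi-m_{G_I}(\bu)\bigr)
\]
is a contraction of the real ball of radius $|Z||\xi|$. If $\bu$ is its fixed point, then $\x_0:=\p+\bu$ satisfies $m_{G_I}(\x_0)=m_{H_I}(\q)$. Since $|\bu|\le\Lambda^{O(1)}\eps_0$, for large $c$ we have
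\[
|\x_0-\p|_\infty<\rho/8\qquad\text{and}\qquad|m_G(\x_0)-m_H(\q)|_\infty\le\tau .
\]

By (ii), Lemma~\ref{lem:delta} applies to the polydisc of radius $\rho/2$ about $\x_0$. It gives $\phi$ and (b). Each coordinate of $\phi/L$, and of $(m_G-m_H\circ\phi)/\tau$, omits the values $2$ and $3$ and has modulus at most $1$ at $\x_0$. Apply Schottky's theorem (Theorem~\ref{thm:classical}(b)) on each complex line through $\x_0$. It bounds all of these functions by an absolute constant on the polydisc of radius $\rho/4$.

Cauchy's estimates now bound their first two derivatives by a moderate amount on the polydisc of radius $\rho/8$, which contains $\p$. As $L$ is moderate, and $\tau$ and $\x_0-\p$ are negligible, (a) and (c) follow.
\end{proof}

\section{Recovering the Framework}

We keep the setting of Section~\ref{sec:extend}, and assume also that $\kappa(G,\p)\le\Lambda$. For an edge $e$ of $G$, let $e'$ be the edge of $H$ in the same position.

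\subsection{Edge vectors}

Put $\hat\q:=\phi(\p)$ and $J:=D\phi(\p)$. Differentiating in Proposition~\ref{prop:extend}, we get, for moderate $\bu$ and $\bv$,
\begin{align}
b_G(\p,\bu)&\approx b_H(\hat\q,J\bu),\label{eq:one}\\
b_G(\bu,\bv)&\approx b_H(J\bu,J\bv)+b_H\bigl(\hat\q,D^2\phi(\p)(\bu,\bv)\bigr).\label{eq:two}
\end{align}
In the positions $I$ these hold exactly. In particular,
\begin{equation}\label{eq:inv}
JZ\text{ is a moderate right inverse of }R_{H_I}(\hat\q).
\end{equation}

\begin{lemma}\label{lem:forms}
There is a symmetric $d\times d$ matrix $Q(x)$ of real quadratic forms on $\RR^d$ such that $Q(\p_e)\approx\hat\q_{e'}\hat\q_{e'}^{\,t}$ for every edge $e$.
\end{lemma}
\begin{proof}
For a real configuration $\w$, define $\bu(\w):=ZR_{H_I}(\hat\q)\w$. By~\eqref{eq:inv}, $J\bu(\w)-\w$ is in the kernel of $R_{H_I}(\hat\q)$. This matrix has rank $r$, the largest possible, so $R_H(\hat\q)$ has the same kernel. Then~\eqref{eq:one} gives, for moderate $\w$,
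\begin{equation}\label{eq:tan}
b_H(\hat\q,\w)\approx b_G(\p,\bu(\w)).
\end{equation}
Also, $JZ$ maps $\RR^r$ injectively into, and hence onto, the real points of $\Pi$. So $J\bu(\w)=\w$ when $\w\in\Pi$.

Fix $1\le i\le j\le d$. Let $T$ be the $d\times d$ matrix whose only non-zero entry is a $1$ in position $(i,j)$, acting on configurations pointwise. It is upper triangular, so $T\hat\q\in\Pi$. Put $\bu:=\bu(T\hat\q)$, so that $J\bu=T\hat\q$. For a unit vector $\bv$, equation~\eqref{eq:two} becomes
\[
b_G(\bu,\bv)\approx b_H\bigl(\hat\q,\ T^tJ\bv+D^2\phi(\p)(\bu,\bv)\bigr).
\]
By~\eqref{eq:tan}, the right side is within a negligible distance of the image of $R_G(\p)$. So for every unit stress $\omega$ of $(G,\p)$,
\[
\sum_{k=1}^d(\bv^k)^t\,\Omega_\omega\bu^k=\omega\cdot b_G(\bu,\bv)\approx0 .
\]
As $\bv$ was arbitrary, each $\Omega_\omega\bu^k$ is negligible. Since $\kappa(G,\p)\le\Lambda$, each $\bu^k$ is within a negligible distance of $\Aff(\p)$. Thus there is a matrix $M$ with $\bu_e\approx M\p_e$ for all $e$. Using~\eqref{eq:tan} once more,
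\[
\hat\q_{e'}^{\,i}\,\hat\q_{e'}^{\,j}=b_H(\hat\q,T\hat\q)_{e'}\approx\p_e\cdot\bu_e\approx\p_e\cdot M\p_e .
\]
We set $Q_{ij}(x)=Q_{ji}(x):=x\cdot Mx$.
\end{proof}

\begin{lemma}\label{lem:vectors}
If $n>\binom{d+3}4$, then there is an orthogonal matrix $A$ such that $\q_{e'}\approx\pm A\p_e$ for every edge $e$, with a sign that may depend on $e$.
\end{lemma}
\begin{proof}
The $2\times2$ minors of $Q(x)$ are quartic forms, and $\tr Q(x)-|x|^2$ is a quadratic form. All of them are negligible at every $\p_e$, by Lemma~\ref{lem:forms} and Proposition~\ref{prop:extend}(c). By Lemma~\ref{lem:good}(iv) their coefficients are negligible. For unit $x$ this gives
\[
\sum_{i,j}Q_{ij}(x)^2=(\tr Q(x))^2-2\sum_{i<j}\bigl(Q_{ii}Q_{jj}-Q_{ij}^2\bigr)(x)\le2 .
\]
So $Q$ lies in a compact set that depends only on $d$. By the \L ojasiewicz inequality (Theorem~\ref{thm:classical}(c)), $Q\approx Q_0$, where $Q_0$ is a real symmetric matrix of quadratic forms with vanishing $2\times2$ minors and trace $|x|^2$.

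Since $Q_0$ has rank one over $\RR(x)$, we can write $Q_0=\gamma\,aa^t$, where $a$ is a vector of polynomials with no common factor. Then $\gamma$ is a polynomial too. Comparing degrees, either $\gamma$ is constant and $a$ is linear, or $\gamma$ is quadratic and $a$ is constant. The trace condition turns these two cases into
\[
Q_0(x)=(Ax)(Ax)^t\ \text{ with $A$ orthogonal},\qquad\text{or}\qquad Q_0(x)=|x|^2aa^t\ \text{ with }|a|=1 .
\]
For real vectors $y,z$, the product $|y-z|\,|y+z|$ is at most $\sqrt2$ times the Frobenius norm of $yy^t-zz^t$. So in the first case $\hat\q_{e'}\approx\pm A\p_e$, as required.

In the second case $\hat\q_{e'}\approx\pm|\p_e|a$ for all $e$. Then $R_{H_I}(\hat\q)$ is within a negligible distance of a map that depends on $\w$ only through the $n$ numbers $a\cdot\w_i$. That map has rank at most $n$, and $n<r$. This contradicts~\eqref{eq:inv}.
\end{proof}

\subsection{The graph}

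\begin{lemma}\label{lem:graph}
There is a vertex relabeling of $(H,\q)$ under which $H=G$ and, up to congruence, $\q\approx\p$.
\end{lemma}
\begin{proof}
First let $n>\binom{d+3}4$. By Lemma~\ref{lem:vectors} we can orient the edges of $H$ so that $\q_{e'}\approx A\p_e$. Let $z\in\{0,\pm1\}^m$ be the signed incidence vector of a cycle of $H$. Then $\sum_ez_e\q_{e'}=0$, so $\sum_ez_e\p_e\approx0$. The last sum is $\sum_ia_i\p_i$, where $a\in\ZZ^n$ is the boundary of $z$ in $G$, and $|a|_\infty\le n$. Lemma~\ref{lem:good}(iii) forces $a=0$.

Thus the real cycle space of $H$ is contained in that of $G$. The first has dimension $m-n$ plus the number of components of $H$, and the second has dimension $m-n+1$. So $H$ is connected and the two spaces are equal. The cycles of a graph are the minimal supports of non-zero vectors in its cycle space, so $e\mapsto e'$ preserves cycles in both directions. Since $G$ is $3$-connected and $H$ has no isolated vertex, Whitney's theorem~\cite{Whi} says that this bijection is induced by a vertex relabeling.

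After relabeling, we have two orientations of $G$ with the same cycle space. On each cycle they must either agree everywhere or disagree everywhere. Any two edges lie on a common cycle, so the same is true on all of $G$. Replacing $A$ by $-A$ if necessary, we have $\q_i-\q_j\approx A(\p_i-\p_j)$ for every edge $ij$. Summing along paths completes this case.

Now let $n\le\binom{d+3}4$. There are finitely many pairs $(G,H)$, and $(\p,\q)$ lies in a fixed compact set. The \L ojasiewicz inequality gives real configurations $\p'\approx\p$ and $\q'\approx\q$ with $m_G(\p')=m_H(\q')$. The result follows from Lemma~\ref{lem:good}(v).
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume the conclusions of Lemma~\ref{lem:good} and that $\kappa(G,\p)\le\Lambda$. Let $(H,\q)$ be an $\eps$-fit with $\eps\le\eps_0$. By Lemma~\ref{lem:graph} we can relabel so that $H=G$. In particular $H$ is connected, so our normalization of $\q$ was a congruence.

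Move $\q$ by a congruence so as to minimize the norm of $\bu:=\q-\p$. Then $\bu$ is negligible, by Lemma~\ref{lem:graph}. By minimality it is orthogonal to the infinitesimal congruences at $\p$, which form the kernel of $R_G(\p)$. Write $s:=s(G,\p)$. From $m_G(\q)-m_G(\p)=2R_G(\p)\bu+m_G(\bu)$ we get
\[
2s|\bu|\le\sqrt m\,(2\sqrt d+1)\,\eps+n|\bu|^2 .
\]
Since $1/s$ is moderate, $n|\bu|\le s$. Hence $|\bu|\le3\sqrt{dm}\,\eps/s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:vr}]
Apply Proposition~\ref{prop:main}. For Theorem~\ref{thm:main} take $\Lambda=(\sigma\eta)^{-c'n^2}$ and use Lemma~\ref{lem:kappa}. For Theorem~\ref{thm:vr} take $\Lambda=(n/\sigma\eta)^{c'n}$ and use Lemma~\ref{lem:kappa2}. In both cases $\Lambda\ge(n/\sigma\eta)^n$ once $c'=c'(d)$ is large enough.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The $m!$ orderings of the data give $m!$ copies of the set of possible measurements. If the noise is large, there is no room for these copies to stay apart.

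\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W$ be the semi-algebraic set of $\p\in[0,1]^{dn}$ that have no fit of the stated kind. Let $\eta$ be its volume, and assume that $\eta>0$. Let $Y$ be the set of $y\in\RR^m$ with $|y-m_G(\p)|_\infty\le\eps^2/2$ for some $\p\in W$.

Let $\pi$ be a permutation of the $m$ positions, and suppose that $Y$ meets $\pi Y$. Then $|m_G(\p)-m_{\pi G}(\p')|_\infty\le\eps^2$ for some $\p,\p'\in W$, and so $(\pi G,\p')$ is an $\eps$-fit to $(G,\p)$. By the definition of $W$, the ordered graph $\pi G$ is a vertex relabeling of $G$. This is true for at most $n!$ permutations $\pi$. Hence no point lies in more than $n!$ of the sets $\pi Y$. They all lie in one cube of side $d+1$, so
\begin{equation}\label{eq:pack}
m!\,\vol(Y)\le n!\,(d+1)^m .
\end{equation}

Choose $I$ as in Section~\ref{sec:stress} and put $f:=m_{G_I}$. By Fubini's theorem, $\vol(Y)\ge\eps^{2k}\vol(f(W))$. Take a non-zero $r\times r$ minor of $R_{G_I}$. By Lemma~\ref{lem:small}, its modulus exceeds $(\eta^2/32)^r$ on a subset of $W$ of volume at least $\eta/2$. Fix the coordinates outside the columns of this minor, so that the resulting slice of the subset still has volume at least $\eta/2$. On this slice the Jacobian of $f$ is $2^r$ times the minor, and $f$ is at most $2^r$-to-one by B\'ezout's theorem. Therefore
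\[
\vol(f(W))\ge(\eta/2)(\eta^2/32)^r\ge(\eta^2/32)^m .
\]

We have $m\ge2n-2\ge3n/2$, so $m!/n!\ge n^{m-n}\ge n^{m/3}$. Also $\eps^{2k}=n^{-m/4}$. Substituting in~\eqref{eq:pack} and taking $m$th roots gives $\eta^2\le32(d+1)\,n^{-1/12}$.
\end{proof}

\section{Reconstruction from Measured Data}

Suppose that the reported lengths are within $\eps$ of the true ones. Any framework on at most $n$ points that matches the report to within $\eps$ is then a $2\eps$-fit. So, at the accuracy of Theorem~\ref{thm:main}, a match is a certificate of correctness, however it was found. We do not even need to know $n$, since we can take a match with the fewest points.

The theorem also covers the integer model of~\cite{CGT}, now for every $d\ge2$. Let the coordinates of $\p$ be independent and uniform in $\{1,\dots,2^b\}$. Subtracting independent uniform variables on $[0,1]$ and dividing by $2^b$ gives a $1$-random configuration. So for some $b=O(n^2\log(1/\eta))$, and all larger $b$, the unlabeled lengths rounded to integers determine $G$, and approximately determine $\p$, with probability at least $1-\eta$.

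\subsection{Graphs that depend on the points}
In applications, the pairs that can be measured often depend on $\p$, for instance through a sensing radius. This is harmless.

\begin{corollary}\label{cor:all}
Let $\p$ be $\sigma$-random and $0<\eta\le1/2$. With probability at least $1-\eta$, the framework $(G,\p)$ is determined at accuracy $(\sigma\eta)^{O(n^4)}$ simultaneously for all generically globally rigid graphs $G$ on its $n$ points.
\end{corollary}
\begin{proof}
Being determined does not depend on the ordering of $G$. Apply Theorem~\ref{thm:main}, with $2^{-n^2}\eta$ in place of $\eta$, to each of the at most $2^{n^2}$ graphs.
\end{proof}

This also handles gross errors. Suppose that $G$ stays generically globally rigid after any $2t$ edges are deleted, and that $t$ of the reported values are replaced arbitrarily. An $n$-point framework that matches all but $t$ of the values matches at least $m-2t$ honest ones, and Corollary~\ref{cor:all} applies to those.

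\subsection{What remains open}
For general globally rigid graphs there is a gap between $n\log n$ and $n^2$. By Proposition~\ref{prop:main}, a bound $\kappa(G,\p)\le n^{O(n)}$, holding with high probability, would close it. We do not know whether such a bound is true. We also have no analogue of Theorem~\ref{thm:main} for general ensembles of paths or loops, because Lemma~\ref{lem:forms} uses the fact that the squares of the measurements are quadratic in $\p$.

\appendix
\section{Polynomial Preliminaries}\label{sec:poly}

We use the following classical facts.

\begin{theorem}\label{thm:classical}\
\begin{enumerate}[(a)]
\item (B\'ezout inequality~\cite{Hei}.) Let a complex affine algebraic set be defined by polynomials of degrees at most $\delta_1,\dots,\delta_k$, with each $\delta_i\ge1$. If its image under a linear projection is not Zariski dense, then some non-zero polynomial of degree at most $\delta_1\cdots\delta_k$ vanishes on that image.
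\item (Schottky~\cite[Ch.~XII]{Conway}.) There is an absolute constant $C$ such that, if $h$ is holomorphic on the unit disc, omits the values $2$ and $3$, and has $|h(0)|\le1$, then $|h(z)|\le C$ for $|z|\le1/2$.
\item (\L ojasiewicz~\cite[Section 2.6]{BCR}.) Let $F$ be a real polynomial map that has a real zero, and let $X$ be a compact set. There are $C,\alpha>0$ such that $\dist(x,F^{-1}(0))\le C|F(x)|^\alpha$ for $x\in X$.
\item (Mahler~\cite{Mah}.) Let $\sum_\alpha c_\alpha z^\alpha$ have degree at most $K$ in each variable, and let $M$ be the geometric mean of its modulus on the unit torus. Then $|c_\alpha|\le M\prod_j\binom K{\alpha_j}$.
\end{enumerate}
\end{theorem}

Below, $\p$ is $\sigma$-random, with $\nu:=dn$ coordinates, and $0<\eta\le1$. The first lemma is a small-value estimate of a standard kind (compare~\cite{CW}).

\begin{lemma}\label{lem:small}
Let $P$ be a non-zero integer polynomial of degree at most $k$, with $k\ge1$. Then $|P(\p)|>(\sigma\eta^2/8)^k$ with probability at least $1-\eta$.
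\end{lemma}
\begin{proof}
Put $\gamma:=\sqrt{8/\sigma}$. If $x$ is uniform on an interval of length $\sigma$, then $\EE|x-a|^{-1/2}\le\gamma$ for every $a\in\CC$. Let $P$ have degree $k_1$ in its first variable, with leading coefficient $P_1$. Factor $P$ in that variable and apply H\"older's inequality. This gives
\[
\EE|P|^{-1/(2k)}\le\gamma^{k_1/k}\,\EE|P_1|^{-1/(2k)} .
\]
Repeat with $P_1$ and the next variable, and so on. The degrees that arise are the exponents of a monomial of $P$, so they sum to at most $k$. The last leading coefficient is a non-zero integer. Hence $\EE|P|^{-1/(2k)}\le\gamma$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $A(\x)$ be a matrix of generic rank $t\ge1$. Let its entries be integer polynomials of degree at most $k$, with $k\ge1$, that are bounded by $M\ge1$ on the unit cube. With probability at least $1-\eta$, the matrix $A(\p)$ has rank $t$ and its least non-zero singular value is at least $(\sigma\eta^2/8)^{kt}(tM)^{-t}$.
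\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:small} to a non-zero $t\times t$ minor. The corresponding submatrix has norm at most $tM$, so its least singular value is at least the modulus of the minor divided by $(tM)^{t-1}$. The $t$th singular value of $A(\p)$ is no smaller.
\end{proof}

In the last lemma the degree enters polynomially, not in the exponent, and the coefficients do not enter at all.

\begin{lemma}\label{lem:free}
Let $\Delta$ be a non-zero complex polynomial of degree at most $K$, with $K\ge1$. With probability at least $1-\eta$, it has no zero in the polydisc of radius $\sigma\eta/(9\nu^2K^2)$ about $\p$.
\end{lemma}
\begin{proof}
Put $t:=\sigma\eta/(3\nu K)$. Let $u_j(\p)$ be the mean of $\log|\Delta|$ as each of the first $j$ coordinates runs over the circle of radius $t$ about its value at $\p$, with the other coordinates held fixed. Thus $u_0(\p)=\log|\Delta(\p)|$, which is almost surely finite.

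By Jensen's formula, averaging $\log|x-a|$ over the circle of radius $t$ about $x$ increases it by $\log^+(t/|x-a|)$. The integral of this increase over real $x$ is at most $2t$. Factoring $\Delta$ in its $j$th variable, we find that $u_j\ge u_{j-1}$ and $\EE(u_j-u_{j-1})\le2Kt/\sigma$. So $\EE(u_\nu-u_0)\le2\eta/3$. By Markov's inequality, $u_\nu-u_0\le\log2$ with probability at least $1-\eta$.

On this event write $\Delta(\p+tz)=\sum_\alpha c_\alpha z^\alpha$. The geometric mean of its modulus on the unit torus is at most $2|c_0|$. For $|z|_\infty\le1/(3\nu K)$, Theorem~\ref{thm:classical}(d) gives
\[
\Bigl|\sum_{\alpha\ne0}c_\alpha z^\alpha\Bigr|\le2|c_0|\Bigl(\bigl(1+\tfrac1{3\nu K}\bigr)^{\nu K}-1\Bigr)\le2(e^{1/3}-1)|c_0|<|c_0| .
\]
So $\Delta(\p+tz)\ne0$.
\end{proof}

\end{document}
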